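\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}

\title{Isoperimetric comparison for complete Ricci flows on open surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ricci flow, isoperimetric profile, unbounded curvature, rough initial data}
\subjclass[2020]{53E20, 35K55, 49Q20}

\begin{document}

\begin{abstract}
Bryan proved a comparison theorem for the isoperimetric profile of the universal cover of a closed surface under Ricci flow, using strictly concave barriers. We prove such a theorem for every complete Ricci flow on every open Riemann surface of finite topological type. The curvature may be unbounded, the initial data may be incomplete or merely a measure, and the barrier need not be concave. Examples show that the remaining monotonicity and growth conditions cannot be dropped. In the simply connected case, equality for one region at one time forces rotational symmetry. As an application, the initial inequality $L^2\geq 4\pi\alpha A$ alone gives the sharp curvature bound $K\leq(1-\alpha)/(2\alpha t)$.
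\end{abstract}

\maketitle

\section{Introduction}

In two dimensions the Ricci flow is the equation
\begin{equation}\label{eq:RF}
\partial_t g=-2Kg,
\end{equation}
where $K$ is the Gauss curvature. It preserves the conformal class, so we regard $g(t)$ as a family of conformal metrics on a connected Riemann surface $M$, which in this paper is noncompact. We call a flow \emph{complete} if it is smooth and complete for $t\in(0,T)$. No curvature bound is assumed, and nothing is assumed at $t=0$. Peachey and Topping \cite{PT} showed that the area measures of such a flow converge weakly as $t\to0$ to a nonatomic Radon measure $\mu$. Topping and Yin \cite{TYa,TYb} showed that $\mu$ determines the flow.

A \emph{region} is the interior of a nonempty compact smooth subsurface, possibly disconnected. We write $|\Omega|_t$ and $|\partial\Omega|_t$ for its area and boundary length at time $t$. At time zero we put
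\[
|\Omega|_0=\mu(\Omega),\qquad |\partial\Omega|_0=\int_{\partial\Omega}\sqrt{u_0}\,|dz|,
\]
where $u_0$, with values in $[0,\infty]$, is any fixed Borel density of the absolutely continuous part of $\mu$. For a smooth initial metric these are the usual area and length. The \emph{isoperimetric profile} and its nondecreasing hull are
\[
I(a,t)=\inf\{|\partial\Omega|_t:|\Omega|_t=a\},\qquad
J(a,t)=\inf\{|\partial\Omega|_t:|\Omega|_t\geq a\}.
\]

Bryan \cite{Bry} showed that on the universal cover of a closed surface, $I$ stays above any positive, strictly concave subsolution of a certain parabolic equation that starts below it and has suitable asymptotics. Our main theorem allows the following larger class of comparison functions. A prime denotes $\partial/\partial a$.

\begin{defn}\label{def:barrier}
Let $\chi\leq1$. A \emph{$\chi$-barrier} is a continuous function $\phi:[0,\infty)\times(0,T)\to[0,\infty)$ with $\phi(0,t)=0$ which, where it is positive, is smooth and satisfies
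\begin{equation}\label{eq:barrier}
\phi_t\leq\phi^2\phi''-\phi(\phi')^2+4\pi\chi\phi',
\end{equation}
and which has subexponential growth:
\begin{equation}\label{eq:growth}
\log^+\phi(a,t)=o(a)\quad\text{as $a\to\infty$, locally uniformly in $t\in(0,T)$.}
\end{equation}
It \emph{starts below} $\phi_0$ if $\limsup_{t\to0}\sup_{[0,A]}(\phi(\cdot,t)-\phi_0)\leq0$ for every $A$.
\end{defn}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $g(t)$, $t\in(0,T)$, be a complete Ricci flow on a noncompact Riemann surface $M$ of finite topological type. Let $\phi_0$ be continuous and nondecreasing on $[0,\infty)$, with $\phi_0(0)=0$, and suppose that
\begin{equation}\label{eq:initial}
|\partial\Omega|_0\geq\phi_0(|\Omega|_0)\quad\text{for all regions $\Omega$.}
\end{equation}
If $\chi\leq\chi(M)$ and $\phi$ is a $\chi$-barrier starting below $\phi_0$, then
\[
\phi(a,t)\leq J(a,t)\leq I(a,t)\quad\text{for all $a>0$ and $t\in(0,T)$.}
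\]
Suppose moreover that $M$ is simply connected and $\chi=1$. If $|\partial\Omega|_{t_0}=\phi(|\Omega|_{t_0},t_0)$ for one region $\Omega$ and one $t_0\in(0,T)$, then $g(t_0)$ is rotationally symmetric about a point and $\Omega$ is a disc centred there.
\end{theorem}

This contains the main theorem of \cite{Bry} in every genus at least one (Section \ref{sec:closed}), and answers the question raised there of whether strict concavity can be relaxed. The theorem is false without monotonicity of $\phi_0$, even on the universal cover of a torus. It is also false if exponential growth is allowed at any positive rate, or if $\chi>\chi(M)$.

On a simply connected surface it follows that the profile is bounded below, and the curvature above, by the corresponding quantities for a symmetrised flow (Theorem \ref{thm:symm}). For a quadratic isoperimetric inequality the result is explicit.

\begin{theorem}\label{thm:cone}
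Let $g(t)$ be a complete Ricci flow on the disc or the plane, and let $0<\alpha\leq1$. If $|\partial\Omega|_0^2\geq4\pi\alpha|\Omega|_0$ for all regions, then
\[
I(a,t)^2\geq4\pi\alpha a+16\pi^2\alpha(1-\alpha)\,t\left(1-e^{-a/(4\pi\alpha t)}\right),
\qquad K\leq\frac{1-\alpha}{2\alpha t}.
\]
Both bounds are attained, for all $a$ and $t$, by the expanding soliton coming out of the flat cone of angle $2\pi\alpha$.
\end{theorem}

Isoperimetric estimates for \eqref{eq:RF} began with Hamilton \cite{Ham}. The comparison method is due to Andrews and Bryan \cite{AB} on the sphere and to Bryan \cite{Bry} in higher genus, and we use their computation at a point of contact. The function in Theorem \ref{thm:cone} is also from \cite{Bry}, where that estimate is obtained for the universal cover of a smooth torus. These arguments use compactness, both to find isoperimetric regions and to bound the curvature, which controls $I$ near $a=0$. A complete flow, however, can have unbounded curvature at all times \cite{GT13}. Daskalopoulos and Hamilton \cite{DH} estimated an isoperimetric ratio on complete planes of finite area. There $J$ vanishes and we add nothing to their result. Nor do we treat the sphere, where the theorem of \cite{Bry} is essentially that of \cite{AB}.

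In Section \ref{sec:profile} we prepare an approximation by flows that are hyperbolic at infinity, for which minimisers and their topology can be controlled. The main theorem is proved in Section \ref{sec:comparison}, the equality case by a separate local argument. Section \ref{sec:models} contains the model solutions, the curvature bounds, and a version for surfaces of arbitrary topology. The counterexamples are in Section \ref{sec:sharp}.

\section{The Isoperimetric Profile}\label{sec:profile}

\subsection{Complete flows and their basic properties}

A noncompact Riemann surface has a holomorphic one-form without zeros \cite{GN}. We fix one and denote it by $dz=dx+i\,dy$. For $g=u|dz|^2$, equation \eqref{eq:RF} reads $u_t=\Delta\log u$. We use the following results, which are \cite[Theorems 1.1 and 1.2]{TYb} and \cite[Theorem 2.1]{TYa}.

\begin{theorem}[Topping--Yin]\label{thm:TY}
Let $\mu$ be a nonatomic Radon measure on a noncompact Riemann surface. Put $T_\mu=\infty$ if the universal cover is the disc, and $T_\mu=\tilde\mu(\CC)/4\pi$ if it is $\CC$, where $\tilde\mu$ is the lift of $\mu$.
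\begin{enumerate}
\item There is a complete flow $g(t)$, $t\in(0,T_\mu)$, with initial measure $\mu$. Every complete flow with this initial measure is a restriction of it.
\item Every conformal flow, complete or not, with initial measure $\nu\leq\mu$ lies below $g(t)$.
\item There is a universal $C_0$ such that any smooth flow $u|dz|^2$ on $B_{2r}\times[0,T)$ satisfies $u\leq C_0t/r^2$ on $B_r$ whenever $2\pi t\geq|B_{2r}|_0$.
\end{enumerate}
\end{theorem}

If $\mu$ comes from a smooth metric, the flow is smooth up to $t=0$ \cite{GT11}. Every complete flow has $K\geq-1/(2t)$ \cite{Chen}. For $t>0$ the function $u(\cdot,t)$ is real analytic \cite{Fri}.

Part (2) has the following local consequence. If a flow $w(ds^2+d\theta^2)$ on the cylinder $|s-s_0|<\delta$ has initial measure at most $W\,ds\,d\theta$, with $W$ constant, then
\begin{equation}\label{eq:annulus}
w(s_0,\theta,t)\leq W+\frac{\pi^2t}{2\delta^2}.
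\end{equation}
Indeed, the right side multiplied by $\sec^2(\pi(s-s_0)/2\delta)$ is the conformal factor of a complete flow.

\subsection{Smoothing the initial data}

Mollification does not respect a nonlinear isoperimetric inequality. The error is small, however, when the measure has no atoms. A subscript $w$ refers to the metric $w|dz|^2$.

\begin{lemma}\label{lem:mollify}
Assume \eqref{eq:initial}, and let $N\subset M$ be a region. There are a number $m$, numbers $\eta_j\to0$, and smooth positive functions $w_j$ on $\overline N$, such that $|N|_{w_j}\leq m$, $w_j\,dx\,dy\to\mu$ weakly on $N$, and
\[
|\partial\Omega|_{w_j}\geq\phi_0(|\Omega|_{w_j})-\eta_j\quad\text{for all regions $\Omega$ of $N$.}
\]
\end{lemma}

\begin{proof}
Near $\overline N$ the form $dz$ defines translations $p\mapsto p+\xi$ for small $\xi\in\CC$. Let $\rho$ be a radial nonincreasing mollifier supported in $B_1$ and constant on $B_{1/2}$. For small $\sigma$ put $\rho_\sigma=\sigma^{-2}\rho(\cdot/\sigma)$ and $w=\mu*\rho_\sigma$. Given $\Omega$, let
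\[
F(\xi)=\mu(\Omega+\xi),\qquad \bar F=\int F\rho_\sigma=|\Omega|_w .
\]
These are bounded by a constant $m_0$ independent of $\Omega$ and $\sigma$. By Jensen's inequality $\sqrt w\geq\sqrt{u_0}*\rho_\sigma$ everywhere. Hence
\begin{equation}\label{eq:jensen}
|\partial\Omega|_w\geq\int|\partial(\Omega+\xi)|_0\,\rho_\sigma(\xi)\,d\xi\geq\int\phi_0(F)\rho_\sigma .
\end{equation}

For a function $f$ of bounded variation with $\rho_\sigma$-mean $\bar f$, we have
\[
\int|f-\bar f|\rho_\sigma\leq C\sigma\int\rho_\sigma|Df|.
\]
To see this, write $\rho_\sigma$ as a superposition of the indicator functions of $B_r$, $\sigma/2\leq r\leq\sigma$, and use on each $B_r$ the Poincar\'e inequality with the mean taken over $B_{\sigma/2}$. Replacing that mean by $\bar f$ costs a factor two. Apply this to $f(\xi)=\mathbf 1_{\Omega+\xi}(p)$ and integrate against $d\mu(p)$. We obtain
\[
\int|F-\bar F|\rho_\sigma\leq C\sigma\int_{\partial\Omega}w\,|dz|\leq\omega_\sigma|\partial\Omega|_w,
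\qquad\omega_\sigma=C\sigma\sup_N\sqrt w .
\]
Here $\omega_\sigma^2\leq C\sup_{p\in\overline N}\mu(B_\sigma(p))\to0$, since $\mu$ has no atoms.

Given $\eta>0$, uniform continuity provides $C_\eta$ with $\phi_0(b)\geq\phi_0(a)-\eta-C_\eta|a-b|$ on $[0,m_0]$. So \eqref{eq:jensen} gives
\[
(1+C_\eta\omega_\sigma)|\partial\Omega|_w\geq\phi_0(|\Omega|_w)-\eta .
\]
Thus $|\partial\Omega|_w\geq\phi_0(|\Omega|_w)-2\eta$ for small $\sigma$, uniformly in $\Omega$. Replacing $w$ by $w+\sigma$ makes it positive, increases lengths, and changes areas by $O(\sigma)$. Now let $\sigma\to0$ along a sequence.
\end{proof}

\subsection{Flows that are hyperbolic at infinity}

Let $M$ have finite topological type. It is exhausted by connected regions $N$ diffeomorphic to $M$. Fix one, and let $h$ be its complete conformal metric of curvature $-1$. Then $(N,h)$ is either the hyperbolic plane, or a compact convex core of area $-2\pi\chi(N)$ with funnels attached. Both the injectivity radius and the ratio $h/|dz|^2$ tend to infinity at $\partial N$. For all regions of $N$,
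\begin{equation}\label{eq:linear}
|\Omega|_h\leq|\partial\Omega|_h+2\pi\max\{0,-\chi(N)\}.
\end{equation}
In the hyperbolic plane this is classical. Otherwise apply the divergence theorem in the funnels to the field $\tanh(r)\nabla r$, which has divergence one, where $r$ is the distance to the core. Below, $r$ denotes this distance (or the distance to a point of the hyperbolic plane), modified on a compact set so as to be smooth.

An \emph{$\epsilon$-flow} is the complete flow on $N$ starting from a smooth conformal metric $g(0)\geq\epsilon h$ that equals $\epsilon h$ outside a compact set. It exists for all $t\geq0$.

\begin{lemma}\label{lem:decay}
An $\epsilon$-flow has the form $g(t)=e^q(\epsilon+2t)h$, where $0\leq q\leq Ce^{-r}$ on each bounded time interval. Each $g(t)$ has bounded geometry.
\end{lemma}

\begin{proof}
Write $g=Uh$, so that $U_t=\Delta_h\log U+2$. Theorem \ref{thm:TY}(2) gives $\epsilon+2t\leq U\leq C+2t$. Interior parabolic estimates then give bounded geometry. Also $q$ is bounded and nonnegative, and $q_t\leq U^{-1}\Delta_hq$. Since $\nabla r$ and $\Delta_hr$ are bounded, $e^{C_1t\pm r}$ are supersolutions of this linear equation for large $C_1$. As $q(\cdot,0)$ has compact support, the maximum principle gives $q\leq C_2e^{C_1t-r}+\kappa e^{C_1t+r}$ for every $\kappa>0$. Let $\kappa\to0$.
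\end{proof}

Part of a minimising sequence may escape to infinity. To record it, let $\widehat N$ be the disjoint union of $N$ and a hyperbolic plane $H$, the latter carrying the Ricci flow of constant curvature $-1/(\epsilon+2t)$. The splitting used in the next proof is standard; see \cite{RR}.

\begin{lemma}\label{lem:min}
For an $\epsilon$-flow, $J$ is positive and continuous on $(0,\infty)\times[0,\infty)$. Every region $\Omega$ of $\widehat N$ satisfies $|\partial\Omega|_t\geq J(|\Omega|_t,t)$. For each $(a,t)$ there is a region $\Omega$ of $\widehat N$ with
\[
|\Omega|_t\geq a,\qquad|\partial\Omega|_t=J(a,t),\qquad\chi(\Omega)\geq\chi(N).
\]
\end{lemma}

\begin{proof}
Fix $t$ and omit it. The profile of $H$ is the subadditive function $I_H(b)=(4\pi b+b^2/(\epsilon+2t))^{1/2}$. Adding a distant round disc to a region $E$ of $N$, or to the empty set, shows that
\begin{equation}\label{eq:add}
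J(|E|+b)\leq|\partial E|+I_H(b).
\end{equation}
This proves the second assertion. It also gives $J(a)\leq J(a+b)\leq J(a)+I_H(b)$, so $J$ is continuous in $a$. Joint continuity follows because $g(t')/g(t)\to1$ uniformly as $t'\to t$. By approximation, \eqref{eq:add} holds for all sets $E$ of finite area and perimeter.

Let $\Omega_k$ be a minimising sequence for $J(a)$. The areas are bounded, by \eqref{eq:linear}. We may therefore assume that $|\Omega_k|\to\bar a\geq a$ and that $\Omega_k\to E$ locally in $L^1$. Put $b=\bar a-|E|$. After passing to a subsequence, the coarea formula gives $r_k\to\infty$ such that $\{r=r_k\}$ is transverse to $\partial\Omega_k$, the length of $\Omega_k\cap\{r=r_k\}$ tends to zero, and $\Omega_k'=\Omega_k\cap\{r>r_k\}$ has area tending to $b$.

The boundary curves of $\Omega_k'$ have bounded length and lie where the injectivity radius is large. So they bound discs, on which $q\to0$ uniformly. The outermost of these discs are disjoint, and they cover $\Omega_k'$ because their complement is connected and unbounded. Hence $\liminf|\partial\Omega_k'|\geq I_H(b)$. By lower semicontinuity of perimeter,
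\[
|\partial E|+I_H(b)\leq J(a).
\]
Comparing with \eqref{eq:add}, we see that equality holds, and that $E$ has least perimeter among sets of area at least $|E|$.

If $|E|>0$, then $\partial E$ is smooth with constant geodesic curvature \cite{Mor}. It has finite length and the geometry is bounded, so it consists of finitely many closed curves. The ends of $N$ have infinite area, so $E$ is a region. No component of $N\setminus E$ is compact, since filling it would increase the area and shorten the boundary. Thus $H_2(N,\overline E)=0$, so $b_1(E)\leq b_1(N)$ and $\chi(E)\geq1-b_1(N)=\chi(N)$.

Take for $\Omega$ the union of $E$ and a round disc of area $b$ in $H$, omitting a part of area zero. Its boundary is nonempty, so $J(a)>0$.
\end{proof}

The next lemma returns us to the given flow. Its proof follows arguments in \cite{TYa,TYb}.

\begin{lemma}\label{lem:limit}
Let $g(t)$ be a complete flow on $M$ with initial measure $\mu$, and let $g_N(t)$ be the complete flow on $N$ with initial measure $\mu|_N$.
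\begin{enumerate}
\item If $g_j$ are $\epsilon_j$-flows whose initial measures converge weakly to $\mu|_N$, then a subsequence converges locally smoothly to $g_N$ on $N\times(0,\infty)$.
\item As $N$ increases to $M$, $g_N\to g$ locally smoothly on $M\times(0,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $g_j=u_j|dz|^2\geq2th$. Since $\mu$ has no atoms, Theorem \ref{thm:TY}(3) gives uniform upper bounds on compact subsets of $N\times(0,\infty)$. So a subsequence converges locally smoothly to a flow, which is complete as it is at least $2th$. Let $\zeta\in C_c^\infty(N)$. On its support $|\log u_j|\leq C+|\log t|+2\sqrt{u_j}$, and so
\[
\Big|\frac d{dt}\int\zeta^4u_j\Big|\leq C\int\zeta^2|\log u_j|\leq C\Big(1+|\log t|+\int\zeta^4u_j\Big).
\]
By Gronwall's inequality, $|\int\zeta^4(u_j(t)-u_j(0))|\leq Ct(1+|\log t|)$ for $t\leq1$, uniformly in $j$. Thus the limit has initial measure $\mu|_N$, and it equals $g_N$ by uniqueness.

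(2) By Theorem \ref{thm:TY}(2), the flows $g_N$ decrease as $N$ increases, and they lie above $g$. They therefore converge locally smoothly to a complete flow. This lies between $g$ and $g_N$ on each $N$, so its initial measure is $\mu$. By uniqueness it is $g$.
\end{proof}

\subsection{Variational formulae}

Fix a region $\Omega$ and a time $t_0$. For small $|\varrho|$, let $\Omega_\varrho$ be obtained by moving $\partial\Omega$ outwards through the signed $g(t_0)$-distance $\varrho$. Put $A(\varrho,t)=|\Omega_\varrho|_t$ and $L(\varrho,t)=|\partial\Omega_\varrho|_t$. At $t=t_0$, the Gauss--Bonnet theorem gives $L_\varrho=2\pi\chi(\Omega)-\int_{\Omega_\varrho}K$. Equation \eqref{eq:RF} gives $L_t=-\int_{\partial\Omega_\varrho}K$ and $A_t=-2\int_{\Omega_\varrho}K$. Hence, as in \cite{Ham,AB,Bry},
\begin{equation}\label{eq:var}
A_\varrho=L,\qquad L_t=L_{\varrho\varrho},\qquad A_t=2L_\varrho-4\pi\chi(\Omega)\qquad\text{at $t=t_0$.}
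\end{equation}

\section{A comparison theorem}\label{sec:comparison}

\subsection{Growth of barriers}

In terms of $v=\phi^2$, inequality \eqref{eq:barrier} is
\begin{equation}\label{eq:v}
v_t\leq vv''-(v')^2+4\pi\chi v'.
\end{equation}

\begin{lemma}\label{lem:growth}
Every $\chi$-barrier satisfies $\phi(a,t)\leq(a+4\pi t)/\sqrt{2t}$.
\end{lemma}

\begin{proof}
Take $0<t_1<t_2<T$, $c>0$ and $\Lambda>1$. For $t\in(t_1,t_2]$ put
\[
V=\Lambda\,\frac{\cosh(c(a+4\pi t))-1}{c^2(t-t_1)} .
\]
Then $VV''-(V')^2=-\Lambda V/(t-t_1)$ and $V_t=4\pi V'-V/(t-t_1)$. Since $V'>0$ and $\chi\leq1$, $V$ satisfies the strict reverse of \eqref{eq:v}. We have $v<V$ at $a=0$, for large $a$ by \eqref{eq:growth}, and for $t$ near $t_1$. At a first point of contact we would have $v=V>0$, $v'=V'$, $v''\leq V''$ and $v_t\geq V_t$, contradicting \eqref{eq:v}. So $v<V$. Now let $c\to0$, $\Lambda\to1$ and $t_1\to0$.
\end{proof}

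\subsection{Comparison for the approximating flows}

\begin{prop}\label{prop:approx}
Let $g(t)$ be an $\epsilon$-flow on $N$. Let $\chi\leq\chi(N)$, $\delta>0$, $\tau>\epsilon/2$ and $T'<\infty$. Let $\psi\geq0$ be continuous on $[0,\infty)\times[0,T']$, and a smooth solution of \eqref{eq:barrier} where it is positive. Assume that
\begin{equation}\label{eq:psi}
\psi=0\quad\text{for $a\leq\delta/2$},\qquad\psi\leq\frac{a+4\pi(t+\tau)}{\sqrt{2(t+\tau)}} .
\end{equation}
If $\psi\leq J$ at $t=0$, then $\psi\leq J$ for $0\leq t\leq T'$.
\end{prop}

\begin{proof}
Choose $\gamma>0$ with $(1+\gamma)\sqrt{\epsilon+2t}<\sqrt{2(t+\tau)}$ on $[0,T']$. Lemma \ref{lem:decay} and \eqref{eq:linear} give
\[
|\Omega|_t\leq C+(1+\gamma)\sqrt{\epsilon+2t}\,|\partial\Omega|_t .
\]
Hence there is $a_1>\delta$ such that $J>\psi$ whenever $a\geq a_1$. Let $R=[\delta/2,a_1]\times[0,T']$ and $c_0=\min_RJ>0$. Choose $\Lambda>0$ larger than $2\psi|\psi''|$ on the compact set $R\cap\{\psi\geq c_0\}$. It suffices to show that $F=J-\psi+\eta e^{\Lambda t}$ is positive on $R$ for every $\eta>0$.

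If not, $F$ first vanishes at some $(b,t_0)$ with $t_0>0$ and $\delta/2<b<a_1$. At this point $\psi>c_0$. Since $J$ is nondecreasing, $\psi(a,t_0)\leq\psi(b,t_0)$ for $a<b$. Thus $\psi'(b,t_0)\geq0$.

Let $\Omega\subset\widehat N$ be the region given by Lemma \ref{lem:min} for $(b,t_0)$, and put $\beta=|\Omega|_{t_0}-b\geq0$. With $A$ and $L$ as in \eqref{eq:var}, define
\[
Z(\varrho,t)=L-\psi(A-\beta,t)+\eta e^{\Lambda t}.
\]
Then $Z\geq F(A-\beta,t)\geq0$ near $(0,t_0)$ for $t\leq t_0$, and $Z(0,t_0)=0$. So at this point $Z_\varrho=0$, $Z_{\varrho\varrho}\geq0$ and $Z_t\leq0$. The first of these says that $L_\varrho=\psi'L$. Also $\psi-L=\eta e^{\Lambda t_0}>0$. Using \eqref{eq:var}, and then $\chi(\Omega)\psi'\geq\chi\psi'$ and \eqref{eq:barrier}, we find
\begin{align*}
0\geq Z_t-Z_{\varrho\varrho}
&=-\psi_t+L^2\psi''-L(\psi')^2+4\pi\chi(\Omega)\psi'+\Lambda(\psi-L)\\
&\geq(\psi-L)\big(\Lambda+(\psi')^2-(\psi+L)\psi''\big)>0 .
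\end{align*}
This is a contradiction.
\end{proof}

\subsection{Proof of the inequality in Theorem \ref{thm:main}}

Fix $N$ as above, $T'<T$ and $\delta>0$. Fix $\lambda\in(0,1)$ with $4\pi|\chi|(1-\lambda^2)T'\leq\delta/2$. Extend $\phi$ by zero to $a<0$. For $0<\tau<T-T'$ put
\[
\psi_\tau(a,t)=\lambda\,\phi\big(a-\delta+4\pi\chi(1-\lambda^2)t,\ \lambda^2t+\tau\big).
\]
Differentiation shows that $\psi_\tau$ satisfies \eqref{eq:barrier} where it is positive. By Lemma \ref{lem:growth} it satisfies \eqref{eq:psi}. We construct $\epsilon$-flows whose profiles start above such functions.

Take $m$, $w_j$ and $\eta_j$ from Lemma \ref{lem:mollify}. Since $\overline N$ is compact and connected with nonempty boundary, $|\partial\Omega|_{w_j}\geq c_j|\Omega|_{w_j}$ for some $c_j>0$. Thus
\[
|\partial\Omega|_{w_j}\geq f_j(|\Omega|_{w_j}),\qquad f_j(a)=\max\{\phi_0(a)-\eta_j,\ c_ja\}.
\]
For large $j$ we have $f_j(a)>\lambda\phi_0(a-\delta)$ for all $a\geq\delta$. This is clear when the right side vanishes. Otherwise $a\geq a_*+\delta$, where $a_*$ is the largest zero of $\phi_0$, and then
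\[
\phi_0(a)-\lambda\phi_0(a-\delta)\geq(1-\lambda)\phi_0(a_*+\delta)>\eta_j .
\]
As $\phi$ starts below $\phi_0$, compactness gives $\gamma_j\in(0,\delta)$ and $\tau_j\in(0,1/j)$ with
\begin{equation}\label{eq:margin}
f_j(a-\gamma_j)>\psi_{\tau_j}(a,0)\quad\text{for $\delta\leq a\leq m+1$.}
\end{equation}

For $\epsilon_j\in(0,\tau_j)$ to be chosen, let $g_j$ be the $\epsilon_j$-flow with
\[
g_j(0)=\zeta_jw_j|dz|^2+\epsilon_jh .
\]
Here $\zeta_j\in C_c^\infty(N)$ takes values in $[0,1]$. It equals one on the compact set where $\epsilon_jh\leq w_j|dz|^2$, and also on $\{r\leq j\}$. Then $g_j(0)\geq w_j|dz|^2$.

We claim that $\psi_{\tau_j}(\cdot,0)\leq J_{g_j}(\cdot,0)$ if $\epsilon_j$ is small. Suppose that a region $\Omega$ has $g_j(0)$-area at least $b$ and boundary length $L<\psi_{\tau_j}(b,0)$. Then $b>\delta$. By \eqref{eq:linear} and \eqref{eq:psi},
\[
b\leq|\Omega|_{w_j}+\sqrt{\epsilon_j}\,L+2\pi|\chi(N)|\epsilon_j\leq|\Omega|_{w_j}+C_j\sqrt{\epsilon_j}\,(b+1),
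\]
where $C_j$ depends only on $\tau_j$ and $\chi(N)$. For $\epsilon_j$ small, independently of $\Omega$ and $b$, this forces first $b\leq m+1$ and then $|\Omega|_{w_j}\geq b-\gamma_j$. So $L\geq f_j(b-\gamma_j)$, contrary to \eqref{eq:margin}. This proves the claim.

Proposition \ref{prop:approx} now gives $\psi_{\tau_j}\leq J_{g_j}$ on $[0,T']$. The initial measures of $g_j$ converge weakly to $\mu|_N$. By Lemma \ref{lem:limit}(1), for every region $\Omega$ of $N$, every $t\in(0,T']$ and every $b<|\Omega|_{g_N(t)}$,
\[
|\partial\Omega|_{g_N(t)}\geq\lambda\,\phi\big(b-\delta+4\pi\chi(1-\lambda^2)t,\ \lambda^2t\big).
\]
Let $\lambda\to1$, then $\delta\to0$, and then let $N$ increase to $M$, using Lemma \ref{lem:limit}(2). We obtain $|\partial\Omega|_t\geq\phi(b,t)$ for $b<|\Omega|_t$, and by continuity for $b=|\Omega|_t$. Since $T'$ was arbitrary, $\phi\leq J$. \qed

\subsection{The case of equality}\label{sec:equality}

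Let $M$ be simply connected, let $\chi=1$, and suppose that $|\partial\Omega|_{t_0}=\phi(|\Omega|_{t_0},t_0)$. Minimisers for other areas need not exist, so we work only near $\partial\Omega$, with Taylor expansions.

Filling a hole of $\Omega$ would contradict $\phi\leq J$. So $\Omega$ is a union of $n\geq1$ discs. By the first variation, $\partial\Omega$ has constant geodesic curvature, so its arclength parametrisation is analytic. Complexifying it gives conformal coordinates $(s,\theta)$ near $\partial\Omega=\{s=0\}$, with $s$ increasing outwards, in which
\[
g(t)=e^{2q}(ds^2+d\theta^2),\qquad q(0,\theta,t_0)=0,\qquad q_t=e^{-2q}(q_{ss}+q_{\theta\theta}).
\]
Here $\theta$ ranges over $n$ circles of total length $\ell$. Write $q=\bar q+p$, where $\bar q(s,t)$ is the mean over all $\theta$. Let $A(s,t)$ and $L(s,t)$ be the area and boundary length of the region bounded by the level $s$. Then
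\[
Z=L-\phi(A,t)\geq0,\qquad Z(0,t_0)=0 .
\]

Give $s$ weight one and $t-t_0$ weight two. For a smooth function $f$, let $[f]_k$ be the part of weight $k$ of its Taylor series in $(s,t)$ at $(0,t_0)$. Write $f=O_k$ if all parts of lower weight vanish for every $\theta$. The \emph{order} of $f$ is the supremum of such $k$. By parabolic rescaling, $f\geq0$ and $f=O_k$ imply $[f]_k\geq0$. We have $p=O_1$, and we prove for $d\geq1$ that
\begin{equation}\label{eq:induct}
p=O_d\quad\Longrightarrow\quad Z=O_{2d}\ \text{ and }\ p=O_{d+1}.
\end{equation}

\emph{Step 1: $Z=O_{2d}$.} Put $G=\ell e^{\bar q}$ and $D=e^{-\bar q}\partial_s$. Terms linear in $p$ have mean zero, so $L=G+O_{2d}$ and $\bar q_t=e^{-2\bar q}\bar q_{ss}+O_{2d-2}$. In the same way, and by Gauss--Bonnet,
\[
DA=G+O_{2d},\qquad G_t=D^2G+O_{2d-2},\qquad A_t=2DG-4\pi n .
\]
It follows that $Y=G-\phi(A,t)=Z+O_{2d}$ satisfies
\begin{equation}\label{eq:Y}
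Y_t-D^2Y+\phi'DY+\big((\phi')^2-(G+\phi)\phi''\big)Y=S+B+O_{2d-2},
\end{equation}
where $\phi$ and its derivatives are evaluated at $(A,t)$, and
\[
S=\phi^2\phi''-\phi(\phi')^2+4\pi\phi'-\phi_t\geq0,\qquad B=4\pi(n-1)\phi'.
\]
Suppose that $Z$ has order $k<2d$, and let $Q=[Z]_k=[Y]_k$. Then $Q\geq0$ and $Q\neq0$, so $k\geq2$. The left side of \eqref{eq:Y} is $O_{k-2}$, and its part of weight $k-2$ is $Q_t-Q_{ss}$.

Let $i$ be the least of $k-2$ and the orders of $S$ and $B$. Then $[S]_i\geq0$. For $s_1<s_2$, the inequality $\phi\leq J$ gives $\phi(A(s_1,t),t)\leq L(s_2,t)$, that is,
\[
\int_{s_1}^{s_2}\phi'A_s\,ds\geq-Z(s_2,t).
\]
Since $Z=O_{i+2}$, rescaling yields $\int_{s_1}^{s_2}[B]_i\,ds\geq0$, and so $[B]_i\geq0$. If $i<k-2$, then \eqref{eq:Y} gives $[S]_i+[B]_i=0$. Both terms then vanish, contrary to the choice of $i$. Hence $i=k-2$ and $Q_t-Q_{ss}\geq0$. But $Q\geq0$ vanishes at $(0,t_0)$. By the strong maximum principle it vanishes for $t\leq t_0$, and being a polynomial it is zero. This contradiction completes Step 1.

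\emph{Step 2: $p=O_{d+1}$.} Fix a smooth function $f(\theta)$, and let $\Omega'$ be bounded by the graph $s+\xi f(\theta)$. The function $\xi\mapsto|\partial\Omega'|_t-\phi(|\Omega'|_t,t)$ is nonnegative and equals $Z$ at $\xi=0$. Its second derivative is uniformly bounded for small $\xi$, $s$ and $t-t_0$. Its first derivative at $\xi=0$ therefore satisfies
\[
\Big|\int f\,(e^qq_s-\phi'e^{2q})\,d\theta\Big|\leq C_f\sqrt Z .
\]
As $f$ is arbitrary, Step 1 gives $q_s=\phi'e^q+O_d$. Subtracting the mean, $p_s=O_d$. Subtracting the mean from the equation for $q_t$ gives $p_t-p_{ss}=O_{d-1}$. So $P=[p]_d$ satisfies $P_s=0$ and $P_t=P_{ss}=0$. It has positive weight, so $P=0$. This proves \eqref{eq:induct}.

\emph{Step 3: conclusion.} By induction $p$ and $Z$ vanish to infinite order, and by \eqref{eq:Y} so does $S+B$. Analyticity gives $p(\cdot,\cdot,t_0)=0$. Thus $\partial_\theta$ is a Killing field of $g(t_0)$ near each component of $\partial\Omega$. On a simply connected analytic manifold, a Killing field on a connected open set extends globally \cite{Nom}. The extension is complete, since $g(t_0)$ is, and it has a zero in the disc bounded by that component. It generates holomorphic automorphisms of the disc or plane which fix this zero and are isometries, so these are the rotations about it. Each component of $\Omega$ is therefore a disc about a centre of rotational symmetry.

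The rotations about two distinct points generate a transitive group. So if $n\geq2$, then $g(t_0)$ is flat or hyperbolic, and its circles have positive geodesic curvature. This curvature equals $\phi'$, so $S+B>0$ at $(0,t_0)$, which is false. Hence $n=1$, and Theorem \ref{thm:main} is proved. \qed

\subsection{Closed surfaces and the normalised flow}\label{sec:closed}

Let $\hat g(\hat t)$ be the lift to the universal cover of a normalised flow $\partial_{\hat t}\hat g=-2(K-\bar K)\hat g$ on a closed surface of genus at least one. Put
\[
dt=e^{-2\bar K\hat t}d\hat t,\qquad g=e^{-2\bar K\hat t}\hat g,\qquad
\phi(a,t)=e^{-\bar K\hat t}\hat\phi(e^{2\bar K\hat t}a,\hat t).
\]
Then $g$ solves \eqref{eq:RF}, and \eqref{eq:barrier} with $\chi=1$ becomes the inequality of \cite{Bry},
\[
\hat\phi_{\hat t}\leq\hat\phi^2\hat\phi''-\hat\phi(\hat\phi')^2+(4\pi-2\bar Ka)\hat\phi'+\bar K\hat\phi .
\]
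A positive concave function on $(0,\infty)$ is nondecreasing and grows at most linearly. So the comparison functions of \cite{Bry} are $1$-barriers starting below their own initial values, and Theorem \ref{thm:main} applies.

In this setting isoperimetric regions exist (see \cite[Section 2.1]{Bry}), and deck transformations move any centre of symmetry. By Step 3, $\phi(a,t)<I(a,t)$ for all $a>0$ at every positive time at which the curvature is not constant. Step 3 also shows that $\phi=I$ forces equality in \eqref{eq:barrier} at that point.

\section{Model solutions}\label{sec:models}

\subsection{The symmetrised flow}

For a rotationally symmetric flow on the disc or plane, let $v(a,t)$ be the squared length of the centred circle enclosing area $a$. By Gauss--Bonnet, $v'=4\pi-2\int K$, the integral being over the enclosed disc. So $v''=-2K$, and the area of a fixed disc changes at the rate $v'-4\pi$. The equation $\partial_tL^2=-2KL^2$ becomes
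\begin{equation}\label{eq:model}
v_t+v'(v'-4\pi)=vv'',
\end{equation}
which is equality in \eqref{eq:v} for $\chi=1$. Conversely, a smooth solution of \eqref{eq:model}, positive for $a>0$, with $v(0,t)=0$ and $v'(0,t)=4\pi$, gives a Ricci flow. It is obtained by pulling back $da^2/v+v\,d\theta^2/4\pi^2$ along the solutions of $\dot a=v'-4\pi$.

Let $\phi_0$ be as in Theorem \ref{thm:main}, positive for $a>0$, with $\int_0^1\phi_0^{-2}\,da=\infty$. The \emph{symmetrised metric} is
\[
g_0^*=\frac{da^2}{\phi_0^2}+\frac{\phi_0^2}{4\pi^2}d\theta^2=\frac{\phi_0^2}{4\pi^2}(ds^2+d\theta^2),\qquad ds=\frac{2\pi\,da}{\phi_0^2}.
\]
In the coordinate $e^{s+i\theta}$, its area measure is a nonatomic Radon measure of infinite mass on a disc or on $\CC$. Let $g^*(t)$, $t>0$, be the complete flow from this measure. It is rotationally symmetric by uniqueness. It has infinite area: on the disc because $g^*\geq2th$, and on $\CC$ because it exists for all time. Let $\Phi(a,t)$ be the length of its centred circle enclosing area $a$, and let $K^*(t)$ be its curvature at the centre.

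\begin{theorem}\label{thm:symm}
Let $g(t)$ be a complete flow on the disc or plane that satisfies \eqref{eq:initial} for such a $\phi_0$. Then
\[
I(a,t)\geq\Phi(a,t),\qquad\sup_MK(\cdot,t)\leq K^*(t).
\]
If $|\partial\Omega|_{t_0}=\Phi(|\Omega|_{t_0},t_0)$ for some region, then $g(t_0)$ is isometric to $g^*(t_0)$.
\end{theorem}

\begin{proof}
The bound $K\geq-1/(2t)$ for $g^*$ gives $\Phi^2\leq4\pi a+a^2/(2t)$. With \eqref{eq:model}, this shows that $\Phi$ is a $1$-barrier.

To see that it starts below $\phi_0$, let $a_k\to a\geq0$, $t_k\to0$ and $b>a$. By weak convergence of the area measures, there is $\delta>0$ such that for large $k$ the circle enclosing $g^*(t_k)$-area $a_k$ lies in $\{s<s(b)-\delta\}$. Then \eqref{eq:annulus} gives $\limsup\Phi(a_k,t_k)\leq\phi_0(b)$, and we let $b\to a$. So Theorem \ref{thm:main} gives $I\geq\Phi$.

Small geodesic discs about a point $o$ satisfy $L^2=4\pi A-K(o)A^2+o(A^2)$, while $\Phi^2=4\pi a-K^*a^2+o(a^2)$. The curvature bound follows.

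In the case of equality, $g(t_0)$ is rotationally symmetric, and $Z$ in Section \ref{sec:equality} vanishes to infinite order. The lengths of centred circles in $g(t_0)$ and $g^*(t_0)$ are analytic functions of the area, so they agree on $(0,|M|_{t_0})$. Both metrics are complete, so they are isometric.
\end{proof}

Whenever $g_0^*$ itself satisfies \eqref{eq:initial}, the flow $g^*$ attains both bounds. For example, if $\phi_0=ca$ then $g_0^*$ is a hyperbolic cusp. Thus the contracting cusp flow, studied in \cite{TYc}, has the largest curvature among all complete flows on the disc or plane with initial Cheeger constant at least $c$.

\begin{cor}
If a complete flow on the disc or plane has $J(a,0)>0$ for all $a>0$, then its curvature is bounded on compact subintervals of $(0,T)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:symm} with $\phi_0(a)=a^{-1}\int_0^a\min\{J(b,0),b\}\,db$, and recall that $K\geq-1/(2t)$.
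\end{proof}

\subsection{Cones}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Put $\sigma=4\pi\alpha$, $\beta=4\pi-\sigma$ and $E=e^{-a/(\sigma t)}$. Following \cite{Bry}, let $v=\sigma a+\sigma\beta t(1-E)$. Then $v'=\sigma+\beta E$ and $v''=-\beta E/(\sigma t)$, so
\[
v_t=\sigma\beta(1-E)-\beta aE/t=vv''+v'(4\pi-v').
\]
Thus $\sqrt v$ is a $1$-barrier starting below $\sqrt{\sigma a}$, and $I^2\geq v$. As above, small geodesic discs give $K\leq-v''(0,t)/2=(1-\alpha)/(2\alpha t)$.

The rotationally symmetric flow determined by $v$ is complete, because $v\leq4\pi a$. Since $v'$ is bounded and $v\to\sigma a$ uniformly as $t\to0$, it starts from the cone of angle $2\pi\alpha$. It is the familiar expanding soliton \cite[Chapter 2]{CK}. The cone satisfies $L^2\geq4\pi\alpha A$ \cite{Hub}. The two bounds are attained by the centred discs and at the centre.
\end{proof}

\subsection{Surfaces of arbitrary topology}

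When $\phi_0$ is subadditive, only the topology of the region matters.

\begin{cor}\label{cor:any}
Let $g(t)$ be a complete flow with smooth initial metric on any noncompact Riemann surface $M$. Assume \eqref{eq:initial}, where $\phi_0$ is as in Theorem \ref{thm:main} and is subadditive. Let $\Omega$ be a connected region, and let $\phi$ be a $\chi$-barrier starting below $\phi_0$ with $\chi\leq\chi(\Omega)$. Then $|\partial\Omega|_t\geq\phi(|\Omega|_t,t)$.
\end{cor}

\begin{proof}
The closure of $\Omega$ lifts injectively to the cover $M'\to M$ associated with the image of $\pi_1(\Omega)$. This image has rank at most $b_1(\Omega)$. So $M'$ has finite topological type and $\chi(M')\geq\chi(\Omega)$. By Theorem \ref{thm:main}, it suffices to prove \eqref{eq:initial} on $M'$.

For a region $\Omega'$ of $M'$, let $f(p)$ be the number of its points over $p\in M$. Then $f$ has compact support, its integral is $|\Omega'|_0$, and its total variation is at most $|\partial\Omega'|_0$. Inequality \eqref{eq:initial} extends by approximation to relatively compact sets of finite perimeter. So the coarea formula gives
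\[
|\partial\Omega'|_0\geq\sum_{k\geq1}\phi_0(|\{f\geq k\}|_0)\geq\phi_0(|\Omega'|_0).\qedhere
\]
\end{proof}

For every $\chi$, and all constants $x_0$, $t_1$ and $\kappa$, equality holds in \eqref{eq:v} for
\begin{equation}\label{eq:quadratic}
v=\frac{y^2-\kappa^2\xi^2}{\xi},\qquad y=a+4\pi\chi t-x_0,\qquad\xi=2(t-t_1).
\end{equation}
Take $\kappa=x_0=0$ and $\chi=\min\{0,\chi(\Omega)\}$, and extend by zero to $y<0$. Corollary \ref{cor:any} shows that if the initial Cheeger constant is at least $c>0$, then every connected region satisfies
\[
|\partial\Omega|_t\geq\frac{|\Omega|_t+4\pi t\min\{0,\chi(\Omega)\}}{\sqrt{c^{-2}+2t}} .
\]

\section{Sharpness}\label{sec:sharp}

In each example below one hypothesis of Theorem \ref{thm:main} is dropped, and the inequality $\phi\leq I$ fails.

\subsection{Monotonicity of the initial function}

For small $\varepsilon>0$, start the flow on $\CC$ from
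\[
u_0=\sum_{\omega\in\ZZ^2}\frac{4\varepsilon^2}{(\varepsilon^2+|z-\omega|^2)^2} .
\]
This is the lift of a smooth metric on a torus. Each summand is a round unit sphere, on which $L^2\geq A(4\pi-A)\geq2\pi\dist(A,4\pi\ZZ)$. When conformal factors are added, areas add, and squared lengths are superadditive by Minkowski's inequality. Hence
\[
I(a,0)^2\geq2\pi\dist(a,4\pi\ZZ)\quad\text{for every $\varepsilon$.}
\]

Let $\Omega=\{|z|<\sqrt\varepsilon\}$. On $\varepsilon^{3/4}<|z|<\varepsilon^{1/4}$ we have $|z|^2u_0\leq C\sqrt\varepsilon$. So \eqref{eq:annulus} shows that $|\partial\Omega|_{1/4}\to0$ as $\varepsilon\to0$. The flow lies above the shrinking sphere given by $\omega=0$, so $\beta=|\Omega|_{1/4}\geq2\pi/(1+\varepsilon)$. Using one or two translates of $\Omega$, we get $I(j\beta,1/4)\to0$ for $j=1,2$.

Since $2(\beta+\pi)-(2\beta+\pi)=\pi$, for one of $j=1,2$ the number $x_0=j\beta+\pi$ has distance at least $\pi/3$ from $4\pi\ZZ$. By \eqref{eq:quadratic},
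\[
\phi^2=\frac{\big((1-t)^2/4-(a+4\pi t-x_0)^2\big)_+}{2(1-t)}
\]
defines a $1$-barrier for $t<1/2$. At $t=0$ it is supported in $|a-x_0|\leq1/2$, where $\phi^2\leq1/8<2\pi(\pi/3-1/2)\leq I^2$. So \eqref{eq:initial} holds with $\phi_0=\phi(\cdot,0)$. But $\phi(j\beta,1/4)^2=3/32$, which exceeds $I(j\beta,1/4)^2$ for small $\varepsilon$.

\subsection{Growth at infinity}

For any $c>0$, the function $\phi^2=4\pi c^{-1}(e^{c(a-\pi)}-1)_+$ is a stationary solution of \eqref{eq:model} where it is positive. The flat unit disc has area $\pi$, so it satisfies \eqref{eq:initial} with $\phi_0=\phi$. Its complete flow obeys $2th\leq g(t)\leq(1+2t)h$. So for $t>0$ the profile grows at most linearly, and $I<\phi$ for large $a$.

\subsection{The Euler characteristic}

Take $M=N$ with the flow $g(t)=(1+2t)h$, and let $\chi>\chi(N)$. In \eqref{eq:quadratic} choose
\[
\xi=1+2t,\qquad x_0=-2\pi\chi(N),\qquad\kappa=2\pi(1+|\chi|).
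\]
Put $\phi=\sqrt v$ where $y\geq\kappa\xi$, and $\phi=0$ elsewhere. This satisfies the conditions of Definition \ref{def:barrier}. Inequality \eqref{eq:initial} holds for $\phi_0=\phi(\cdot,0)$, by \eqref{eq:linear} if $\chi(N)\leq0$ and by the hyperbolic isoperimetric inequality if $\chi(N)=1$. By Gauss--Bonnet, large neighbourhoods of the core, or large discs, satisfy
\[
\sqrt\xi\,L=A+2\pi\chi(N)\xi+o(1).
\]
Hence $\sqrt\xi\,(\phi(A,t)-L)\to4\pi(\chi-\chi(N))t>0$. So for every topological type, the coefficient $4\pi\chi(M)$ in Theorem \ref{thm:main} cannot be increased.

\end{document}
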